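\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\widehat{X}_{W_a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\VG}{\mathrm{VG}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

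\title{Equations and Hilbert series of the Shi variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_a$ be an irreducible affine Weyl group. Chapelier-Laget identified $W_a$ with the integral points of an affine variety $\X$, the Shi variety, and counted its irreducible components. We determine the coordinate ring of this variety degree by degree. We present it over $\Z$ by quadrics, and we prove a uniform formula for its Hilbert series, valid over every field, as a sum over pseudo-Levi subsystems. The numerator of this series is a $q$-analogue of the number of components, which we compute in all types. We deduce the exact degree needed to separate a component from the others, and a decomposition of the graded representation of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element of an affine Weyl group $W_a$ is determined by the position of its alcove among the reflecting hyperplanes. This position is recorded by one integer for each positive root. These integers come from J.-Y. Shi's study of Kazhdan--Lusztig cells, and Shi characterized the tuples that occur by linear inequalities \cite{Shi1,Shi2}.

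Let $\Phi$ be the underlying root system, $n$ its rank, $W$ its Weyl group and $f_\Phi$ its index of connection. Chapelier-Laget proved in \cite[Theorem 4.3]{C1} that Shi's tuples are the integral points of a variety $\X\subset\R^{\Phi^+}$, which is a union of $|W|/f_\Phi$ parallel affine subspaces of dimension $n$. The set of components was later related to circular permutations in type $A$ \cite{C2,ACR} and given a lattice structure \cite{C3}.

These results leave open the nature of the polynomial functions on $\X$. The equations in \cite{C1} define a larger variety, from which $\X$ is obtained by removing components, and the number of components only gives the leading term of the Hilbert function. In this article we find the ideal of $\X$ and its whole Hilbert function.

Let $R=\Phi^\vee$, seen as a set of linear forms on the ambient space $V$. Let $\cS$ be the finite set of \emph{pseudo-Levi subsystems} of $R$, that is, of subsets of the form
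$$
R_x=\{a\in R\mid a(x)\in\Z\},\qquad x\in V.
$$
For $\Psi\in\cS$, let $r(\Psi)$ be its rank, $\mu(\Psi)$ the product of its exponents, and $m(\Psi)$ the order of the torsion subgroup of $\Z R/\Z\Psi$. The empty subsystem belongs to $\cS$ and has $\mu=m=1$. One always has $m(\Psi)\le 6$, and we set
$$
\delta(\Psi)=\begin{cases}
0&\text{if } m(\Psi)\in\{1,2\},\\
1&\text{if } m(\Psi)\in\{3,4,6\},\\
2&\text{if } m(\Psi)=5.
\end{cases}
$$
Our main result combines Theorems \ref{th:equations} and \ref{th:hilbert} with Section \ref{sec:types}.

\begin{theorem}\label{th:main}
Let $\cO$ be the quotient of $\Z[X_a\mid a\in R^+]$ by the quadrics \eqref{Q1} and \eqref{Q2} of Section \ref{sec:equations}.
\begin{itemize}
\item[1)] The ring $\cO$ is a product of $|W|/f_\Phi$ polynomial rings over $\Z$ in $n$ variables, and $\cO\otimes\R$ is the coordinate ring of $\X$.
\item[2)] Let $K$ be any field, and let $K[\X]_d\subset\cO\otimes K$ be the image of the polynomials of degree at most $d$. Then
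\begin{equation}\label{eq:main}
\sum_{d\ge0}\dim_K\frac{K[\X]_d}{K[\X]_{d-1}}\;q^d
=\sum_{\Psi\in\cS}\mu(\Psi)\,(1+q)^{\delta(\Psi)}\Big(\frac{q}{1-q}\Big)^{r(\Psi)}.
\end{equation}
\item[3)] This series equals $h_\Phi(q)/(1-q)^n$, where $h_\Phi\in\mathbb{N}[q]$ is given in Table \ref{tab:h} and $h_\Phi(1)=|W|/f_\Phi$.
\end{itemize}
\end{theorem}

The two assertions of \cite[Theorem 4.3]{C1} concern the $\Z$-points of $\cO$ and the value of $h_\Phi$ at $q=1$. Point 1) is elementary, and as a statement about real solutions it is a rewriting of Shi's inequalities. The substance of the theorem is point 2).

\subsection{Connection with zonotopal algebras and Heaviside functions}\label{sec:context}

The components of $\X$ correspond to the interior lattice points of a zonotope (Remark \ref{rem:zonotope}). For a \emph{unimodular} zonotope, the Hilbert series of these points is a specialization of the Tutte polynomial. This is due to Holtz and Ron \cite{HR}, and Crowley, Dorpalen-Barry, Henriques and Proudfoot proved an integral version \cite{CDHP}; see \cite{CP} for further developments. These are the closest earlier results that we know. Among irreducible root systems they apply only to type $A$.

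Types $A$ and $C$ can also be reduced to the theorem of Varchenko and Gel'fand \cite{VG} on Heaviside functions of a finite arrangement (Remark \ref{rem:AC}). To our knowledge the uniform formula \eqref{eq:main} is new, and so is the Hilbert series in types $B_n$ ($n\ge3$), $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$.

Without unimodularity, the usual substitute for the Tutte polynomial is Moci's arithmetic Tutte polynomial \cite{Moci2}. Lenz showed that it gives the Hilbert series of certain spaces of polynomials with periodic coefficients \cite{Lenz}. In our situation it suggests formula \eqref{eq:main} with $2^{\delta(\Psi)}$ in place of $(1+q)^{\delta(\Psi)}$. By Theorem \ref{th:main}, this guess is correct in the classical types and false in each of the five exceptional types.

\subsection{Study of the coordinate ring}

Near a point $x\in V$, a function on alcoves becomes a function on the Weyl chambers of $R_x$. Its top-degree part, in the sense of \cite{VG}, will be called its \emph{residue} at $x$. We filter the polynomial functions on $W_a$ according to the places where their residues do not vanish. This scheme is modelled on the decompositions by flats or layers used by Terao \cite{Terao} and by De Concini and Procesi \cite{DCP}. As in \cite{CDHP}, integer-valued polynomials allow us to work over $\Z$.

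The difficulty is to realize a prescribed residue by a polynomial of the right degree. Because $R$ is not unimodular, such a polynomial may have residues along other flats of the same dimension. We show that it can be chosen so that all of these have a strictly smaller value of $m$.

\medskip
\noindent\textbf{Plan of the article.} Section \ref{sec:background} contains the known results that we use.

$\bullet$ The equations are established in Section \ref{sec:equations}.

$\bullet$ In Section \ref{sec:pseudo} we describe the polynomial functions on the set of flats attached to one pseudo-Levi subsystem. The factor $(1+q)^{\delta(\Psi)}$ appears there.

$\bullet$ In Section \ref{sec:structure} we assemble these pieces by means of residues, prove \eqref{eq:main} and evaluate it in each type.

\subsection{Some consequences}

\textbf{-} The least degree of a polynomial equal to $1$ on one component and to $0$ on the others is $n-1$ in type $A_n$, and $n$ in the other classical types. It is $n+1$ in types $G_2,F_4,E_6,E_7$, and $n+2$ in type $E_8$ (Corollary \ref{cor:degree}).

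\textbf{-} The Shi variety keeps its components and its Hilbert function modulo every prime.

\textbf{-} The action of $W$ on the components, introduced in \cite{C1}, is refined by a graded representation, which decomposes according to the pseudo-Levi subsystems (Corollary \ref{cor:equivariant}).

\section{Shi parameterization and polynomial functions}\label{sec:background}

\subsection{The Shi variety}\label{sec:shi}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n$, and let $R=\Phi^\vee$. For $u,x\in V$ we write $u(x)=(u,x)$. Let $R^+$ be the positive system of $R$ and $\Pi$ its simple system. Let $\Lambda=\{x\in V\mid R_x=R\}$ be the weight lattice of $\Phi$.

The hyperplanes $\{a=k\}$, for $a\in R$ and $k\in\Z$, divide $V$ into \emph{alcoves}. The group $W_a$ permutes the set $\cA$ of alcoves simply transitively. For $a\in R$, define $k_a:\cA\to\Z$ by $k_a(A)=\lfloor a(x)\rfloor$ with $x\in A$. For $\alpha\in\Phi^+$, the function $k_{\alpha^\vee}$ is the Shi coefficient $k(\,\cdot\,,\alpha)$ of \cite{C1}. For negative roots our definition gives
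$$
k_{-a}=-1-k_a,
$$
which is not the convention of \cite{C1}. Whenever $a,b,a+b\in R^+$ we set
$$
C_{a,b}=C_{b,a}=X_{a+b}-X_a-X_b .
$$

\begin{theorem}[Shi {\cite[Theorem 1.1]{Shi2}}, see {\cite[Theorem 2.2]{C1}}]\label{th:shi}
The map $(k_a)_{a\in R^+}$ is a bijection from $\cA$ onto the set of points of $\Z^{R^+}$ at which every $C_{a,b}$ takes the value $0$ or $1$.
\end{theorem}

Such a point $\lambda$ is \emph{admitted} if $\lambda_s=0$ for all $s\in\Pi$. Let $\Adm$ be the set of admitted vectors. They correspond to the alcoves of the parallelepiped $\{0<s<1\text{ for all }s\in\Pi\}$, and there are $|W|/f_\Phi$ of them \cite[Theorem 4.3]{C1}.

For $a=\sum_{s\in\Pi}n_ss\in R^+$ put $Y_a=X_a-\sum_s n_sX_s$. Then $Y_s=0$ for $s\in\Pi$, and $C_{a,b}=Y_{a+b}-Y_a-Y_b$. By induction on the height,
\begin{equation}\label{eq:span}
\text{the }Y_a\text{ and the }C_{a,b}\text{ generate the same group of linear forms.}
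\end{equation}
The \emph{Shi variety} is
$$
\X=\bigsqcup_{\lambda\in\Adm}\{Y_a=\lambda_a\text{ for all }a\in R^+\}\subset\R^{R^+}.
$$
The forms $Y_a$ ($a\notin\Pi$) and $X_s$ ($s\in\Pi$) are a system of linear coordinates on $\Z^{R^+}$. In these coordinates Theorem \ref{th:shi} reads
\begin{equation}\label{eq:product}
\cA\simeq\X(\Z)=\Adm\times\Z^\Pi .
\end{equation}

\begin{remark}\label{rem:zonotope}
An integral point $k$ comes from an alcove exactly when $k+(0,1)^{R^+}$ meets the kernel of $Y=(Y_a)_{a\notin\Pi}$. Thus $\Adm$ is the set of interior lattice points of the zonotope $-Y([0,1]^{R^+})$.
\end{remark}

\subsection{Integer-valued polynomials}\label{sec:int}

A polynomial in $\Q[T_1,\dots,T_l]$ is \emph{integer-valued} if it maps $\Z^l$ to $\Z$. Those of degree at most $d$ form a group with basis the products $\prod_i\binom{T_i}{j_i}$, where $\sum_i j_i\le d$. Affine substitutions with integer coefficients preserve integer-valuedness and do not raise the degree. Hence, given a family of $\Z$-valued functions on a set, the integer-valued polynomials of degree at most $d$ in these functions depend only on the group generated by the family and by $1$.

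\begin{definition}
We denote by $\cB_d$ the group of functions $\cA\to\Z$ that are integer-valued polynomials of degree at most $d$ in the $k_a$, $a\in R$.
\end{definition}

Positive roots suffice in this definition. All our filtrations are zero in negative degree.

\subsection{Heaviside functions}

Let $E$ be a finite set of nonzero linear forms on $V$, of rank $r$. Let $\VG(E)$ be the ring of $\Z$-valued functions on the chambers of the arrangement $\{\ker a\mid a\in E\}$. Let $\theta_a$ be the indicator function of $\{a>0\}$, so that $\theta_{-a}=1-\theta_a$. We write $\VG_d(E)$ for the group of polynomials of degree at most $d$ in the $\theta_a$, $a\in E$, with integer coefficients.

\begin{theorem}[Varchenko--Gel'fand \cite{VG}, see also \cite{DB}]\label{th:VG}
One has $\VG(E)=\VG_r(E)$. The group
$$
M(E):=\VG(E)/\VG_{r-1}(E)
$$
is free. Its rank is the absolute value of the M\"obius function of the intersection lattice, taken between the bottom and top elements.
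\end{theorem}

For a root system $\Psi$ with exponents $e_i$, the characteristic polynomial of the intersection lattice is $\prod_i(t-e_i)$ \cite[Chapter 6]{OT}. So this M\"obius value is $(-1)^{r(\Psi)}\mu(\Psi)$, and $M(\Psi)$ has rank $\mu(\Psi)$. Note that $M(\emptyset)=\Z$.

If $S$ is a simple system of $\Psi$, then $\theta_S:=\prod_{a\in S}\theta_a$ is the indicator function of a chamber, and every chamber arises in this way. Hence the classes $[\theta_S]$ generate $M(\Psi)$.

\section{Equations of the Shi variety}\label{sec:equations}

Let $I\subset\Z[X_a\mid a\in R^+]$ be the ideal generated by
\begin{align}
&C_{a,b}^2-C_{a,b},\label{Q1}\\
&C_{a,b}\,C_{a+b,c}-C_{b,c}\,C_{a,b+c}.\label{Q2}
\end{align}
In \eqref{Q1} we require $a,b,a+b\in R^+$, and in \eqref{Q2} also $c,\ b+c,\ a+b+c\in R^+$. Let $\cO$ be the quotient by $I$, and write $\Z[X_\Pi]=\Z[X_s\mid s\in\Pi]$. The aim of this section is the following statement.

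\begin{theorem}\label{th:equations}
The substitutions $Y_a\mapsto\lambda_a$ define an isomorphism
$$
\cO\simeq\prod_{\lambda\in\Adm}\Z[X_\Pi].
$$
In particular, $I$ generates the ideal of all real polynomials vanishing on $\X$.
\end{theorem}

\begin{proof}
The $C_{a,b}$ are idempotents of $\cO$. Hence $\cO$ is the product of the rings $\cO^\epsilon=\cO/\langle C_{a,b}-\epsilon_{a,b}\rangle$, where $\epsilon=(\epsilon_{a,b})$ runs over the symmetric families with values in $\{0,1\}$.

Suppose that $\cO^\epsilon\ne0$, and take $a,b,c$ as in \eqref{Q2}. We have the identity
\begin{equation}\label{eq:cocycle}
C_{a,b}+C_{a+b,c}=C_{b,c}+C_{a,b+c}.
\end{equation}
So the integer $\epsilon_{a,b}+\epsilon_{a+b,c}-\epsilon_{b,c}-\epsilon_{a,b+c}$ vanishes in $\cO^\epsilon$, and it cannot be $\pm1$. It cannot be $\pm2$ either, since \eqref{Q2} would then take the value $\pm1$. Therefore
\begin{equation}\label{eq:eps}
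\epsilon_{a,b}+\epsilon_{a+b,c}=\epsilon_{b,c}+\epsilon_{a,b+c}\quad\text{in }\Z.
\end{equation}

We define $\lambda\in\Z^{R^+}$ by induction on the height, with $\lambda_s=0$ for $s\in\Pi$ and $\lambda_{a+b}=\lambda_a+\lambda_b+\epsilon_{a,b}$. We must check that two different decompositions $a+b=a'+b'$ of a positive root give the same value. Since $(a+b,a'+b')>0$, we may assume that $(a,a')>0$. Then $u=a'-a=b-b'$ is a root, and after exchanging the two decompositions we may assume that it is positive. The induction hypothesis and \eqref{eq:eps} for the triple $(a,u,b')$ give
\begin{align*}
\lambda_a+\lambda_b+\epsilon_{a,b}
&=\lambda_a+\lambda_u+\lambda_{b'}+\epsilon_{u,b'}+\epsilon_{a,b}\\
&=\lambda_a+\lambda_u+\lambda_{b'}+\epsilon_{a,u}+\epsilon_{a',b'}
=\lambda_{a'}+\lambda_{b'}+\epsilon_{a',b'}.
\end{align*}
Thus $\epsilon_{a,b}=C_{a,b}(\lambda)$ for an admitted vector $\lambda$, which is unique by \eqref{eq:span}.

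Conversely, let $\lambda$ be admitted and $\epsilon_{a,b}=C_{a,b}(\lambda)$. By \eqref{eq:span}, the ideals $\langle C_{a,b}-\epsilon_{a,b}\rangle$ and $\langle Y_a-\lambda_a\rangle$ of the polynomial ring are equal. They contain \eqref{Q1}. They contain \eqref{Q2} by \eqref{eq:cocycle}, because the product of two elements of $\{0,1\}$ is determined by their sum. Hence $\cO^\epsilon=\Z[X_\Pi]$.
\end{proof}

\begin{remark}
Squaring \eqref{eq:cocycle} shows that \eqref{Q2} follows from \eqref{Q1} when $2$ is invertible. It is needed in characteristic $2$. In type $A_3$, all $64$ points of $\mathbb{F}_2^6$ satisfy \eqref{Q1}, while $I$ has $6\cdot2^3=48$ zeros.
\end{remark}

\section{Pseudo-Levi subsystems}\label{sec:pseudo}

In this section we fix $\Psi\in\cS$ and write $r,m,\delta$ for its invariants. The definition of $\cS$ gives
\begin{equation}\label{eq:closed}
\Psi=R\cap\Z\Psi .
\end{equation}
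Put $\bPsi=R\cap\R\Psi$. This subsystem is $W$-conjugate to one generated by a subset of $\Pi$ \cite[VI, \S1.7, Proposition 24]{Bou}. Consequently $\Z\bPsi$ is a direct summand of $\Z R$, and $m=[\Z\bPsi:\Z\Psi]$. The Dynkin diagrams also show that at most one irreducible component of $\bPsi$ is not of type $A$.

\subsection{Roots in the classes modulo $\Z\Psi$}

The first lemma is part of the theory of Borel and de Siebenthal \cite{BdS}.

\begin{lemma}\label{lem:cyclic}
The group $\Z\bPsi/\Z\Psi$ is cyclic, and each of its nonzero elements is the class of a root of $\bPsi$. One has $m\le6$, and $m\le2$ if $R$ is classical.
\end{lemma}

\begin{proof}
Write $\Psi=R_x$ and let $\Theta$ be a component of $\bPsi$. As $\Psi\cap\Theta$ spans $\R\Theta$, the projection of $x$ to $\R\Theta$ is a vertex of the affine arrangement of $\Theta$. The reflection group of this arrangement moves it to a vertex of the fundamental alcove. So either $\Psi\cap\Theta=\Theta$, or the following holds for a suitable simple system of $\Theta$: there is a simple root $s$, with coefficient $c$ in the highest root, such that $\Psi\cap\Theta$ consists of the roots whose $s$-coefficient is divisible by $c$.

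In the second case $\Psi\cap\Theta$ contains the highest root and the simple roots other than $s$. Hence the $s$-coefficient identifies $\Z\Theta/\Z(\Psi\cap\Theta)$ with $\Z/c\Z$. All the values $1,\dots,c$ are attained by roots, since the highest root is reached from a simple root through roots by adding one simple root at a time.

Finally $c=1$ in type $A$, so at most one component contributes. One has $c\le6$ always, and $c\le2$ in the classical types.
\end{proof}

The next lemma rests on an elementary property of minuscule weights. We claim no novelty for that property and include its verification.

\begin{lemma}\label{lem:box}
Let $S$ be a simple system of $\Psi$. Let $b$ be a nonzero element of $\Z\bPsi$ whose coordinates in the basis $S$ lie in $[0,1)$. Then $b\in\bPsi\setminus\Psi$.
\end{lemma}

\begin{proof}
The elements of $\Z\bPsi$ are weights of $\Psi$. Call a weight $v$ \emph{minuscule} if $|(v,\beta^\vee)|\le1$ for all $\beta\in\Psi$; we do not require it to be dominant or nonzero. The minuscule weights of a class modulo $\Z\Psi$ form a single orbit of the Weyl group of $\Psi$ \cite[VIII, \S7.3]{Bou}.

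Since $b\notin\Z\Psi$, Lemma \ref{lem:cyclic} provides a root $b'$ in the class of $b$. Choose it of minimal length. If $(b',\beta^\vee)\ge2$ for some $\beta\in\Psi$, then $b'-\beta$ is a shorter root in the same class. So $b'$ is minuscule. It now suffices to show that $b$ is minuscule, for then it is conjugate to the root $b'$.

This can be checked on each irreducible component of $\Psi$. Each class contains exactly one weight with coordinates in $[0,1)$, and for the zero class this weight is $0$. We go through the other classes with the notation of the tables of \cite{Bou}.

\begin{itemize}
\item[$A_l$:] If $v=\sum t_i\alpha_i$ with $t_i\in[0,1)$ and $t_0=t_{l+1}=0$, the standard coordinates $t_i-t_{i-1}$ of $v$ lie in $(-1,1)$. Their differences are integers, hence belong to $\{-1,0,1\}$.
\item[$B_l$:] The weight is $\frac12(1,-1,1,-1,\dots)$.
\item[$C_l$:] The weight is $\varepsilon_l=\frac12\alpha_l$.
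\item[$D_l$:] The weights are $\varepsilon_{l-1}=\frac12(\alpha_{l-1}+\alpha_l)$ and
$$\textstyle\frac12\big(\sum_{i\le l-2}(-1)^{i-1}\varepsilon_i+\varepsilon_{l-1}\pm\varepsilon_l\big).$$
\item[$E_6$:] The weights are $\frac13(\alpha_1+2\alpha_3+\alpha_5+2\alpha_6)$ and $\frac13(2\alpha_1+\alpha_3+2\alpha_5+\alpha_6)$.
\item[$E_7$:] The weight is $\frac12(\alpha_2+\alpha_5+\alpha_7)$.
\end{itemize}
In types $B$, $C$ and $D$ these weights are visibly minuscule. In types $E_6$ and $E_7$, with roots of squared length $2$, they have squared length $\frac43$ and $\frac32$, and the Cauchy--Schwarz inequality concludes. The other types have no nonzero class.
\end{proof}

\subsection{Polynomial functions on the flats}

Put
$$
V_\Psi=\{x\in V\mid R_x=\Psi\},\qquad
Z_\Psi=\{z\in\R\Psi\mid R_z\cap\bPsi=\Psi\}.
$$
The orthogonal projection $p:V\to\R\Psi$ maps $V_\Psi$ onto $Z_\Psi$. The fibre of $V_\Psi$ over $z$ is obtained from the flat $z+\Psi^\perp$ by removing the hyperplanes of the affine arrangement that do not contain this flat.

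\begin{definition}
We denote by $\cP_d(\Psi)$ the group of functions $Z_\Psi\to\Z$ that are integer-valued polynomials of degree at most $d$ in the functions $\lfloor u\rfloor:z\mapsto\lfloor u(z)\rfloor$, for $u\in\Z\bPsi$.
\end{definition}

\begin{proposition}\label{prop:flats}
\leavevmode
\begin{itemize}
\item[1)] The groups $\cP_d(\Psi)/\cP_{d-1}(\Psi)$ are free, and the generating series of their ranks is $(1+q)^\delta/(1-q)^r$.
\item[2)] Let $S$ be a simple system of $\Psi$. There is a set $B\subset\bPsi\setminus\Psi$ of at most two roots, with $S$-coordinates in $[0,1)$, such that $\cP_1(\Psi)$ is generated by $1$, the $a\in S$ and the $\lfloor b\rfloor$ for $b\in B$.
\end{itemize}
\end{proposition}

\begin{proof}
1) The case $r=0$ is trivial. Otherwise, by Lemma \ref{lem:cyclic}, there is a basis $u_1,\dots,u_r$ of $\Z\bPsi$ such that $mu_1,u_2,\dots,u_r$ is a basis of $\Z\Psi$. By the same lemma and \eqref{eq:closed}, a point $z\in\R\Psi$ lies in $Z_\Psi$ if and only if it is integral on $\Z\Psi$ and the induced map $\Z\bPsi/\Z\Psi\to\R/\Z$ is injective.

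Let $t=u_1-\lfloor u_1\rfloor$, and let $U_m$ be the set of rationals in $[0,1)$ with exact denominator $m$. Then $(t;\lfloor u_1\rfloor,u_2,\dots,u_r)$ is a bijection $Z_\Psi\to U_m\times\Z^r$. The group $\cP_1(\Psi)$ is generated by the $r$ coordinates of $\Z^r$ together with the group $G$ of functions on $U_m$ generated by $1$ and the $\lfloor it\rfloor$, $i\in\Z$. There are three cases.

\begin{itemize}
\item If $m\le2$, then $U_m$ is a point and $G=\Z$.
\item If $m\in\{3,4,6\}$, then $\lfloor2t\rfloor$ is a bijection $U_m\to\{0,1\}$. So $G$ is generated by $1$ and $\lfloor2t\rfloor$.
\item Let $m=5$. We have $\lfloor t\rfloor=0$ and $\lfloor(i+5)t\rfloor=\lfloor it\rfloor+5t$, and $\lfloor-it\rfloor=-1-\lfloor it\rfloor$ when $5\nmid i$. So $G$ is generated by $1$, $5t$ and $\lfloor2t\rfloor$. Equivalently, it is generated by $1$, $v=\lfloor2t\rfloor$ and $v'=5t-1-2v$. The pair $(v,v')$ is a bijection $U_5\to\{0,1\}^2$.
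\end{itemize}

We have thus identified $Z_\Psi$ with $\{0,1\}^\delta\times\Z^r$ in such a way that $\cP_1(\Psi)$ is generated by $1$ and the coordinates $T_1,\dots,T_{\delta+r}$. By Section \ref{sec:int}, a basis of $\cP_d(\Psi)$ consists of the products $\prod_i\binom{T_i}{j_i}$ with $\sum_ij_i\le d$ and $j_i\le1$ for $i\le\delta$. This proves 1).

2) We have $mt=mu_1-m\lfloor u_1\rfloor$ and $\lfloor2t\rfloor=\lfloor2u_1\rfloor-2\lfloor u_1\rfloor$. So in all cases $\cP_1(\Psi)$ is generated by $1$, the group $\Z\Psi=\Z S$, and the functions $\lfloor u_1\rfloor$ and $\lfloor2u_1\rfloor$. Replace $u_1$ and $2u_1$ by their representatives modulo $\Z S$ with coordinates in $[0,1)$, and let $B$ be the set of the nonzero ones. They belong to $\bPsi\setminus\Psi$ by Lemma \ref{lem:box}.
\end{proof}

\section{Structure of the coordinate ring of $\X$}\label{sec:structure}

\subsection{Residues}

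Let $x\in V_\Psi$. The alcoves whose closure contains $x$ correspond to the chambers of $\Psi$: to a chamber $D$ we associate the alcove containing $x+v$, for $v\in D$ small. So a function $f:\cA\to\Z$ induces an element $f_x\in\VG(\Psi)$. For instance
\begin{equation}\label{eq:local}
(k_a)_x=\begin{cases}a(x)-1+\theta_a&\text{if }a\in\Psi,\\
\lfloor a(x)\rfloor&\text{if }a\notin\Psi.\end{cases}
\end{equation}

\begin{definition}
The \emph{residue} $\res_xf$ is the class of $f_x$ in $M(R_x)$.
\end{definition}

If $x$ lies in an alcove $A$, then $\res_xf=f(A)$. In particular, a function all of whose residues vanish is zero.

\begin{proposition}\label{prop:residue}
Let $\Psi\in\cS$ have rank $r$. Let $f\in\cB_d$, and assume that $\res_yf=0$ whenever $R_y$ has rank $r+1$.
\begin{itemize}
\item[1)] For $x\in V_\Psi$, the residue $\res_xf$ depends only on $p(x)$.
\item[2)] The resulting function $\res_\Psi f:Z_\Psi\to M(\Psi)$ belongs to the group $M(\Psi)\otimes\cP_{d-r}(\Psi)$.
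\end{itemize}
\end{proposition}

\begin{proof}
1) The fibre of $V_\Psi$ over $z$ is the union of the open cells of a locally finite arrangement in $z+\Psi^\perp$, and $f_x$ is constant on each cell. It is enough to compare two cells with a common facet. Let $y$ be a point in the relative interior of this facet. Then $R_y$ contains $\Psi$ and has rank $r+1$. By assumption, $f_y$ is a polynomial of degree at most $r$ in the $\theta_a$, $a\in R_y$, with integer coefficients.

Let $x$ be a point close to $y$ in either cell. We obtain $f_x$ from this polynomial by replacing each $\theta_a$ with $a\notin\Psi$ by $0$ or $1$, according to the sign of $a(x-y)$. A monomial containing such a variable becomes an element of $\VG_{r-1}(\Psi)$. Hence $\res_xf$ is the class of the sum of the other terms, which is the same for both cells.

2) We first build a section of $p:V_\Psi\to Z_\Psi$. Let $m=m(\Psi)$. Choose a $\Z$-linear projection $\pi:\Z R\to\Z\bPsi$, and a vector $\eta\in\Psi^\perp$ with $0<|a(\eta)|<1/m$ for all $a\in R\setminus\bPsi$. For $z\in Z_\Psi$, define $\sigma(z)\in V$ by
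$$
u(\sigma(z))=\pi(u)(z)+u(\eta)\qquad(u\in\Z R).
$$
Since $\pi(u)(z)\in\frac1m\Z$, we have $\sigma(z)\in V_\Psi$ and $p(\sigma(z))=z$. Moreover, for $a\in R$,
$$
\lfloor a(\sigma(z))\rfloor=\begin{cases}\lfloor\pi(a)(z)\rfloor&\text{if }a(\eta)\ge0,\\
-1-\lfloor-\pi(a)(z)\rfloor&\text{if }a(\eta)<0.\end{cases}
$$
By \eqref{eq:local}, there are therefore functions $g_a\in\cP_1(\Psi)$ such that $(k_a)_{\sigma(z)}$ equals $g_a(z)+\theta_a$ for $a\in\Psi$, and $g_a(z)$ for $a\notin\Psi$.

Write $f=F\big((k_a)_{a\in R^+}\big)$ with $F$ integer-valued of degree at most $d$. For $J\subset R^+$, let $\nabla_J$ be the product of the forward difference operators in the variables indexed by $J$. As the $\theta_a$ take their values in $\{0,1\}$, Newton's formula gives
$$
f_{\sigma(z)}=\sum_{J\subset\Psi\cap R^+}(\nabla_JF)\big((g_a(z))_{a\in R^+}\big)\prod_{a\in J}\theta_a .
$$
The terms with $|J|<r$ vanish in $M(\Psi)$. In the other terms, $\nabla_JF$ is integer-valued of degree at most $d-r$.
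\end{proof}

\subsection{Functions with prescribed residues}

Put $\nu(\Psi)=(r(\Psi),m(\Psi))$, and order these pairs lexicographically. The following proposition is the key step.

\begin{proposition}\label{prop:lift}
Let $\Psi\in\cS$ have rank $r$, and let $\xi\in M(\Psi)\otimes\cP_{d-r}(\Psi)$. There exists $f\in\cB_d$ such that
\begin{itemize}
\item[i)] $\res_xf=\xi(p(x))$ for all $x\in V_\Psi$;
\item[ii)] $\res_xf=0$ whenever $R_x\ne\Psi$ and $\nu(R_x)\ge\nu(\Psi)$.
\end{itemize}
\end{proposition}

\begin{proof}
By linearity we may assume that $\xi=[\theta_S]\otimes g$ for a simple system $S$ of $\Psi$. Let $B$ be the set given by Proposition \ref{prop:flats} 2) for this $S$. By linearity again we may assume that
$$
g=\prod_{a\in S}\binom{a}{j_a}\prod_{b\in B}\binom{\lfloor b\rfloor}{j_b},
\qquad \sum_{a\in S}j_a+\sum_{b\in B}j_b\le d-r .
$$
Since $|S|=r$ and the elements of $B$ are roots, the function
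$$
f=\prod_{a\in S}\binom{k_a+1}{j_a+1}\prod_{b\in B}\binom{k_b}{j_b}
$$
belongs to $\cB_d$.

i) For $x\in V_\Psi$, formula \eqref{eq:local} and Pascal's rule give
$$
f_x=\prod_{a\in S}\left[\binom{a(x)}{j_a+1}+\binom{a(x)}{j_a}\theta_a\right]
\prod_{b\in B}\binom{\lfloor b(x)\rfloor}{j_b}.
$$
Modulo $\VG_{r-1}(\Psi)$ this is $g(p(x))\,\theta_S$.

ii) Let $\Psi'=R_x$. Suppose that $\Psi'\ne\Psi$, that $r(\Psi')\ge r$ and that $\res_xf\ne0$. We show that $r(\Psi')=r$ and $m(\Psi')<m(\Psi)$.

The function $f_x$ depends only on the $\theta_a$ with $a$ in the set $E=(S\cup B)\cap\Psi'$. By Theorem \ref{th:VG} applied to $E$, it lies in $\VG_{\rk E}(\Psi')$. As its residue is nonzero, we get $r(\Psi')\le\rk E\le r$. These three numbers are therefore equal, and $\overline{\Psi'}=\bPsi$. Choose a basis $S'\subset E$ of $\R\Psi$.

If $S'=S$, then $\Z\Psi\subset\Z\Psi'$. The inclusion is strict by \eqref{eq:closed}, so $m(\Psi')<m(\Psi)$.

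If $S'\ne S$, then $S'$ is obtained from $S$ by exchanging one or two elements for elements of $B$. Up to sign, the determinant of $S'$ in the basis $S$ is then a determinant of size $1$ or $2$ with entries in $[0,1)$. Its absolute value is less than $1$. Hence
$$
m(\Psi')=[\Z\bPsi:\Z\Psi']\le[\Z\bPsi:\Z S']=m(\Psi)\,|{\det}_S(S')|<m(\Psi).
$$
This completes the proof.
\end{proof}

Let $\nu_1<\dots<\nu_l$ be the values of $\nu$ on $\cS$. Let $\cB_d^i$ be the group of those $f\in\cB_d$ such that $\res_xf=0$ unless $\nu(R_x)\in\{\nu_1,\dots,\nu_i\}$. Then $\cB_d^0=0$ and $\cB_d^l=\cB_d$.

\begin{theorem}\label{th:exact}
For all $d$ and all $1\le i\le l$, the maps $\res_\Psi$ give an exact sequence
$$
0\longrightarrow\cB_d^{i-1}\longrightarrow\cB_d^{i}\longrightarrow
\bigoplus_{\nu(\Psi)=\nu_i}M(\Psi)\otimes\cP_{d-r(\Psi)}(\Psi)\longrightarrow0 .
$$
\end{theorem}

\begin{proof}
The residue map is well defined by Proposition \ref{prop:residue}. Its kernel is $\cB_d^{i-1}$ by definition. Proposition \ref{prop:lift} shows that its image contains each summand.
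\end{proof}

\subsection{The Hilbert series}

Let $\cO_d\subset\cO$ be the image of the polynomials of degree at most $d$. Let $\cC$ be the ring of functions $\Adm\to\Z$. Let $\cC_d\subset\cC$ be the group of polynomials of degree at most $d$ in the $Y_a$ with integer coefficients.

\begin{theorem}\label{th:hilbert}
The groups $\cO_d/\cO_{d-1}$ and $\cC_d/\cC_{d-1}$ are free. Formula \eqref{eq:main} holds over every field, and its two sides equal $h_\Phi(q)/(1-q)^n$, where
$$
h_\Phi(q)=\sum_{d\ge0}\rk(\cC_d/\cC_{d-1})\,q^d .
$$
In particular $h_\Phi\in\mathbb{N}[q]$ and $h_\Phi(1)=|W|/f_\Phi$.
\end{theorem}

\begin{proof}
The sequence of Theorem \ref{th:exact} for $d-1$ injects term by term into the sequence for $d$. By the snake lemma, the quotients form a short exact sequence. Induction on $i$, with Theorem \ref{th:VG} and Proposition \ref{prop:flats} 1), shows that $\cB_d/\cB_{d-1}$ is free and that
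$$
\sum_{d\ge 0}\rk(\cB_d/\cB_{d-1})\,q^d
=\sum_{\Psi\in\cS}\mu(\Psi)\,q^{r(\Psi)}\frac{(1+q)^{\delta(\Psi)}}{(1-q)^{r(\Psi)}}.
$$

We now compare $\cB_d$ with $\cO_d$. Theorem \ref{th:equations} says that $\cO=\cC[X_\Pi]$. In particular $\cC=\bigcup_d\cC_d$. The $C_{a,b}$ take their values in $\{0,1\}$ on $\Adm$, so $\binom{C_{a,b}}{j}$ vanishes there for $j\ge2$. By \eqref{eq:span} and Section \ref{sec:int}, the group $\cC_d$ therefore contains all integer-valued polynomials of degree at most $d$ in the $Y_a$. In the coordinates \eqref{eq:product} we obtain
$$
\cO_d=\bigoplus_{j\in\mathbb{N}^\Pi}\cC_{d-|j|}\prod_{s\in\Pi}X_s^{j_s},
\qquad
\cB_d=\bigoplus_{j\in\mathbb{N}^\Pi}\cC_{d-|j|}\prod_{s\in\Pi}\binom{k_s}{j_s},
$$
where $|j|=\sum_sj_s$. It follows that
$$
\cO_d/\cO_{d-1}\simeq\bigoplus_{j\in\mathbb{N}^\Pi}\cC_{d-|j|}/\cC_{d-|j|-1}\simeq\cB_d/\cB_{d-1}.
$$
All these groups are thus free, and the series above equals $h_\Phi(q)/(1-q)^n$. We also get $h_\Phi(1)=\rk\cC=|\Adm|$.

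By freeness, each $\cO_d$ is a direct summand of $\cO$. Hence $K[\X]_d=\cO_d\otimes K$ for every field $K$, which gives \eqref{eq:main}.
\end{proof}

\begin{example}
In type $G_2$, the set $\cS$ consists of the empty subsystem, six subsystems of rank one, $R$ itself ($\mu=5$, $m=1$), three subsystems $A_1\times A_1$ ($\mu=1$, $m=2$) and one subsystem $A_2$ ($\mu=2$, $m=3$). Therefore
$$
h_{G_2}(q)=(1-q)^2+6q(1-q)+8q^2+2q^2(1+q)=1+4q+5q^2+2q^3 .
$$
The guess of Section \ref{sec:context} would give $1+4q+7q^2$.
\end{example}

\subsection{Computation in each type}\label{sec:types}

Put $N_m(z)=\sum_{m(\Psi)=m}\mu(\Psi)z^{r(\Psi)}$. Formula \eqref{eq:main} reads
\begin{equation}\label{eq:hN}
h_\Phi(q)=(1-q)^n\Big[N_1+N_2+(1+q)(N_3+N_4+N_6)+(1+q)^2N_5\Big],
\end{equation}
where each $N_m$ is evaluated at $q/(1-q)$. The subsystems with $m=1$ are the parabolic ones, so $N_1(z)=\prod_i(1+e_iz)$, where the $e_i$ are the exponents of $W$.

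The other $N_m$ are encoded in the characteristic quasi-polynomial of $R$, which was computed by Suter \cite{Suter} and by Kamiya, Takemura and Terao \cite{KTT}; see also \cite{Moci1}. We recall the argument in the form that we need. Let $c_1,\dots,c_n$ be the coefficients of the highest root of $R$, and let $\varphi$ be Euler's function.

\begin{proposition}\label{prop:quasi}
For every integer $t\ge1$,
$$
t^n\sum_{m\mid t}\varphi(m)N_m(-1/t)
=\frac{|W|}{f_\Phi}\,\Big|\Big\{y\in\Z_{>0}^{n}\ \Big|\ \sum_{i}c_iy_i<t\Big\}\Big| .
$$
\end{proposition}

\begin{proof}
Let $\chi(t)$ be the number of $x\in\frac1t\Lambda/\Lambda$ with $R_x=\emptyset$. There are $|W|/f_\Phi$ alcoves modulo $\Lambda$, and each contains as many points of $\frac1t\Lambda$ as the fundamental alcove. So $\chi(t)$ equals the right-hand side.

Each flat of the affine arrangement is $z+\Psi^\perp$ for a unique $\Psi\in\cS$ and a unique $z\in Z_\Psi$. Its M\"obius value is $(-1)^{r(\Psi)}\mu(\Psi)$. The sum of these values over the flats containing $x$ is $1$ if $R_x=\emptyset$, and $0$ otherwise.

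Fix $\Psi$, and extend the basis $u_1,\dots,u_r$ from the proof of Proposition \ref{prop:flats} to a basis of $\Z R$. We see that the number of $x\in\frac1t\Lambda/\Lambda$ with $p(x)\in Z_\Psi$ is $\varphi(m)t^{n-r}$ if $m\mid t$, and $0$ otherwise. Summing over $x$ shows that $\chi(t)$ equals the left-hand side.
\end{proof}

On each residue class of $t$ modulo $60$ this is an identity of polynomials, so it determines every $N_m$.

In the classical types only $m=1,2$ occur. If $\chi_0$ is the polynomial that agrees with $\chi$ at even $t$, then $h_\Phi(q)=(-q)^n\chi_0(1-1/q)$. With $t=2s$, the right-hand side of Proposition \ref{prop:quasi} is
\begin{align*}
A_n:&\quad n!\tbinom{t-1}{n}=\textstyle\prod_{i=1}^n(t-i),\\
B_n,C_n:&\quad 2^{n-1}n!\big[\tbinom sn+\tbinom{s-1}n\big]=(t-n)\textstyle\prod_{i=1}^{n-1}(t-2i),\\
D_n:&\quad 2^{n-3}n!\big[\tbinom{s+1}n+6\tbinom sn+\tbinom{s-1}n\big]\\
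&\qquad\qquad=\big(t^2-2(n-1)t+\tbinom n2\big)\textstyle\prod_{i=1}^{n-2}(t-2i).
\end{align*}

In the exceptional types, the nonzero $N_m$ with $m\ge2$ are the following.
{\small
\begin{align*}
G_2:\quad&N_2=3z^2,\quad N_3=2z^2.\\
F_4:\quad&N_2=18z^2+216z^3+495z^4,\quad N_3=64z^4,\quad N_4=72z^4.\\
E_6:\quad&N_2=135z^4+1620z^5+4320z^6,\quad N_3=320z^6.\\
E_7:\quad&N_2=945z^4+25515z^5+208845z^6+479115z^7,\\
&N_3=8960z^6+80640z^7,\quad N_4=22680z^7.\\
E_8:\quad&N_2=9450z^4+567000z^5+11774700z^6+95369400z^7+219594375z^8,\\
&N_3=358400z^6+10752000z^7+66304000z^8,\\
&N_4=2721600z^7+40824000z^8,\quad N_5=6967296z^8,\quad N_6=9676800z^8.
\end{align*}}%
Substituting in \eqref{eq:hN} gives Table \ref{tab:h}, and this finishes the proof of Theorem \ref{th:main}.

\begin{table}[ht]
\caption{Numerator of the Hilbert series of $\X$.}\label{tab:h}
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{8.7cm}|c|}
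\hline
Type&$h_\Phi(q)$&$h_\Phi(1)$\\ \hline
$A_n$&$\prod_{i=1}^{n-1}(1+iq)$&$n!$\\ \hline
$B_n,C_n$&$\big(1+(n-1)q\big)\prod_{i=1}^{n-1}\big(1+(2i-1)q\big)$&$2^{n-1}n!$\\ \hline
$D_n$&$\big(1+2(n-2)q+\binom{n-2}2q^2\big)\prod_{i=1}^{n-2}\big(1+(2i-1)q\big)$&$2^{n-3}n!$\\ \hline
$G_2$&$1+4q+5q^2+2q^3$&$12$\\ \hline
$F_4$&$1+20q+142q^2+420q^3+433q^4+136q^5$&$1152$\\ \hline
$E_6$&$1+30q+345q^2+1900q^3+5139q^4+6390q^5+3155q^6+320q^7$&$17280$\\ \hline
$E_7$&$1+56q+1260q^2+14560q^3+91889q^4+312984q^5+538250q^6+398160q^7+94360q^8$&$1451520$\\ \hline
$E_8$&$1+112q+5208q^2+130144q^3+1893178q^4+16278192q^5+80643296q^6+214332160q^7+258855821q^8+117624192q^9+6967296q^{10}$&$696729600$\\ \hline
\end{tabular}
\end{table}

\begin{remark}\label{rem:AC}
Two cases admit an independent check. If $\Phi=C_n$, then $R=B_n$ and the cube $(0,1)^n$ is a fundamental domain for $\Lambda=\Z^n$. On this cube the $k_{\varepsilon_i}$ vanish. Up to additive constants, the other $k_a$ are the Heaviside functions of an arrangement of type $D_n$ through the centre. So $\cC\simeq\VG(D_n)$ as filtered rings. In the same way $\cC\simeq\VG(A_{n-1})$ when $\Phi=A_n$. The Hilbert series given by \cite{VG} agree with the table.

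The graded ring of $\VG(D_4)$ requires a relation of degree $4$ \cite{DDP}. Hence, for $\Phi=C_4$, the leading forms of \eqref{Q1} and \eqref{Q2} do not define the graded ring of $\cO$. In general, then, the Hilbert series cannot be computed from these leading forms.
\end{remark}

\subsection{Action of the Weyl group}

By \cite[Theorem 3.1 and Proposition 4.3]{C1}, the action of $W$ on $\cA$ extends to an action on $\X$ by integral affine maps, which is transitive on the components. So $W$ acts on $\cO$ and preserves each $\cO_d$.

\begin{corollary}\label{cor:degree}
Over any field, the least degree of a polynomial that restricts to $1$ on a given component of $\X$ and to $0$ on all the others is
$$
\deg h_\Phi=\begin{cases}
n-1&\text{in type }A_n,\\
n&\text{in types }B_n,\ C_n\ (n\ge2)\text{ and }D_n\ (n\ge4),\\
n+1&\text{in types }G_2,\ F_4,\ E_6,\ E_7,\\
n+2&\text{in type }E_8 .
\end{cases}
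$$
\end{corollary}

\begin{proof}
By transitivity, this least degree is the same for all components. The indicator functions of the components span $\cC\otimes K$, and the proof of Theorem \ref{th:hilbert} shows that $(\cC\otimes K)\cap K[\X]_d=\cC_d\otimes K$. The required degree is therefore the least $d$ with $\cC_d\otimes K=\cC\otimes K$. This is $\deg h_\Phi$, which we read from Table \ref{tab:h}.
\end{proof}

An element $w\in W$ carries $M(\Psi)$ to $M(w\Psi)$ and $\cP_d(\Psi)$ to $\cP_d(w\Psi)$.

\begin{corollary}\label{cor:equivariant}
For every $d$ there is an isomorphism of representations of $W$
$$
\frac{\Q[\X]_d}{\Q[\X]_{d-1}}\simeq
\bigoplus_{\Psi\in\cS}M(\Psi)\otimes\frac{\cP_{d-r(\Psi)}(\Psi)}{\cP_{d-r(\Psi)-1}(\Psi)}\otimes\Q .
$$
\end{corollary}

\begin{proof}
Evaluation at integral points identifies $\Q[\X]_d$ with $\cB_d\otimes\Q$, equivariantly. Since $\res_{wx}(wf)=w\res_xf$ and $\nu(w\Psi)=\nu(\Psi)$, the sequences of Theorem \ref{th:exact} are $W$-equivariant, and so are their quotients by the sequences for $d-1$. They split over $\Q$ by Maschke's theorem.
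\end{proof}

\end{document}
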